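# Primordial gravitational waves in the interacting Bose-Einstein gas and other dark-energy models: an analytic spectrum with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an analytic expression, with a rigorous error bound, for primordial gravitational waves in a universe containing radiation, matter and a dynamical, possibly interacting, dark sector. It holds from the radiation era until today, through horizon crossing and without matching between eras. It is exact for matter plus a cosmological constant. Otherwise its error is set by the variation of one background function and falls as $(H_0/k)^4$, apart from a term suppressed by the radiation density. For the central parameters of the interacting Bose-Einstein gas model, the error is below 1.3% of the wave envelope for every $k\ge2H_0$, and below 0.015% for every wavelength inside the Hubble radius. At the latter wavelengths, and throughout the observationally favoured parameter region, we prove that the exchange rate and the self-interaction change the envelope of the power spectrum by less than 0.4%.

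## I. Introduction

Gravitational waves interact so weakly with matter that they keep a record of the expansion through which they travel. Primordial gravitational waves (PGW) are tensor perturbations of the cosmological metric that stay frozen outside the horizon and decay after entering it [1]. Their longest wavelengths are sought in the B-mode polarization of the microwave background [2], and it is also at these wavelengths that dark energy (DE) matters most.

The passage from radiation to dust is well studied. In [3], the authors describe it with a fitted transfer function. Analytic approximations are given in [4], and fits for $\Lambda$CDM with about 5% accuracy in [5]. Exact solutions exist for a constant equation of state (see [6] for a recent application) and for special backgrounds [7].

Less is known about the accelerated stage. In [8, 9], it is joined to the dust era by a sudden transition. In [10], Sasaki and Suzuki solve the wave equation exactly for matter plus a cosmological constant, without radiation, by finding that a product of two solutions is a polynomial in $1/a$. Coupled DE models are studied in [11] and, by numerical integration, in [12].

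In the Interacting Bose-Einstein Gas (IBEG) model, DE is a gas of self-attracting bosons that exchanges energy with cold dark matter (CDM) [13, 14]. Izquierdo, Alonzo and Besprosvany [15] integrate the PGW equation for several of its parameter sets. Their plots show an amplitude that grows with the CDM parameter $\Omega_{m0}$ and no visible effect of the other parameters.

In this work, we solve that problem analytically for a general class of dark sectors, with radiation included and with a proved error bound. To our knowledge, no such bound was available for dynamical DE. The result contains the solution of [10] as its zero-error case, and it replaces the graphical conclusions of [15] with inequalities valid on a whole parameter region.

The idea is to use the amplitude found in [10], rewritten in terms of $a''/a$, to define a new time variable in any background. This removes the turning point at horizon crossing. The tools are classical: Liouville transformations and variation bounds [16], Ermakov-Pinney amplitudes [17], and the first Gelfand-Dickey polynomials of the Korteweg-de Vries (KdV) hierarchy [18]. KdV invariants are applied to a different PGW problem in [19].

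Section II introduces the transformation and studies the radiation-dust universe. Section III obtains the solution with DE and bounds its error. Section IV treats the power spectrum, and Section V gives the conclusions.

We set $c=H_0=a_0=1$, so that $k$ is measured in units of $H_0$. A zero subindex denotes a present value. Space is flat and anisotropic stress is neglected, as in [15]. All our numbers come from evaluating the formulas below; no numerical integration is used.

## II. PGW evolution in the radiation and dust eras

Let $h$ be a tensor mode, normalized by $h\to1$ as $a\to0$. With primes denoting derivatives in conformal time $\eta$, it obeys [1]

$$
\mu''+(k^2-V)\mu=0,\qquad \mu=ah,\qquad V=a''/a. \tag{1}
$$

We write the Friedmann equation as

$$
a'^2=F(a)=r+\Omega a+a^4f(a). \tag{2}
$$

Here $r\ge0$ is the radiation density parameter, $\Omega>0$ is the coefficient of $a^{-3}$ in $H^2$, and $f$ collects the rest of the dark sector, including the effects of any coupling. We put $\Omega_e=f(1)=1-\Omega-r$ and $f_j=(a\,d/da)^jf$. We assume that $f,f_1,\dots,f_4$ are continuous on $(0,1]$ and are $O(a^{-n})$ as $a\to0$, for some $n<1$.

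Subindices $a,s,z,\vartheta$ denote derivatives. Since $V=F_a/2a$, we can define

$$
y=k^2+\frac V2=k^2+\frac{\Omega}{4a}+v,\qquad v=a^2\Big(f+\frac{f_1}{4}\Big). \tag{3}
$$

Suppose that $y>0$, and set

$$
\mu=\sqrt y\,u,\qquad s=\int_0^\eta\frac{d\eta}{y}=\int_0^a\frac{da}{y\sqrt F}. \tag{4}
$$

Eq. (1) becomes $u_{ss}+[\tfrac12yy''-\tfrac14y'^2+(k^2-V)y^2]u=0$. Using $y'^2=Fy_a^2$ and $y''=Fy_{aa}+aVy_a$, we separate the term proportional to $r$:

$$
u_{ss}+(D+rP)u=0,\qquad D=k^6+\tfrac14yW+S,\qquad P=\tfrac12yy_{aa}-\tfrac14y_a^2, \tag{5}
$$

$$
W=(F-r)V_{aa}+aVV_a-3V^2,\qquad S=\tfrac18V^3-\tfrac1{16}(F-r)V_a^2. \tag{6}
$$

Differentiation gives $S_a=-V_aW/8$, and therefore

$$
D_a=\tfrac14\,y\,W_a. \tag{7}
$$

For $r=0$ we have $W=V''-3V^2$, and $W'=0$ is the stationary KdV equation. In terms of $f$,

$$
W=\frac{\Omega a}{4}(27f_1+15f_2+2f_3)+a^4\Big[\frac f2(18f_1+9f_2+f_3)+\frac{f_1}{4}(3f_1+f_2)\Big]. \tag{8}
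$$

Every term contains a derivative of $f$. For constant $f$, then, $W=0$, and (6) gives $D=k^6+\frac{27}{64}\Omega^2\Omega_e$.

Our reference universe has the same $r$ and $\Omega$ but $f=0$. We call its scale factor $b$ and mark its other functions with a bar. There,

$$
u_{ss}+(k^6+R)u=0,\qquad R=r\bar P(b),\qquad \bar P(b)=\frac{\Omega}{4b^3}\Big(k^2+\frac{3\Omega}{16b}\Big). \tag{9}
$$

The inequalities $\bar F\ge\Omega b$, $\bar y\ge\Omega/4b$ and $\bar P\le\Omega\bar y/4b^3$ give

$$
\bar s(b)\le\frac83\Big(\frac b\Omega\Big)^{3/2},\qquad \bar P\,d\bar s\le\frac{\sqrt\Omega}{4}\,b^{-7/2}db. \tag{10}
$$

Because $R$ is integrable at $s=\infty$, there are solutions $u_1,u_2$ asymptotic to $\sin(k^3s+\delta)$ and $\cos(k^3s+\delta)$. We choose $\delta$ so that $u_1$ is a positive multiple of the regular mode. That mode is then

$$
u=\frac{3\Omega\,\mathcal T}{4k^3}\,m\sin\vartheta,\qquad m^2=u_1^2+u_2^2,\qquad \vartheta=\int_0^s\frac{k^3ds}{m^2}, \tag{11}
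$$

where $m_{ss}+(k^6+R)m=k^6/m^3$. The constant $\mathcal T(k)$ is the radiation-dust transfer function fitted in [3]. For $r=0$, we have $m=\mathcal T=1$ and $\delta=0$. For $r>0$ we need three properties of this solution.

*Amplitude.* Let $Q=k^6+R$, which is decreasing. For $u=c_1u_1+c_2u_2$ with $c_1^2+c_2^2=1$, the quantity $u^2+u_s^2/Q$ has derivative $-Q_su_s^2/Q^2\ge0$ and tends to 1. The matrix $N$ with rows $(u_1,u_2)$ and $(u_{1s},u_{2s})/\sqrt Q$ thus has norm at most 1. The Wronskian gives $|\det N|=k^3/\sqrt Q$, so the eigenvalues of $NN^T$ lie in $[k^6/Q,1]$. Its entries then satisfy

$$
\frac{k^6}{k^6+R}\le m^2\le1,\qquad |mm_s|\le\frac{R}{2k^3}. \tag{12}
$$

*Phase.* Put $t=4k^2b/\Omega$. From $\bar F\ge r$ we get $\bar s\le\Omega[t-\ln(1+t)]/(4k^4\sqrt r)$. Since $t-\ln(1+t)\le t^2/(2+t)$,

$$
Rs^2\le\frac{t+3/4}{(2+t)^2}\le\frac15 .
$$

The angle defined by $\tan\phi=k^3u_1/u_{1s}$ obeys $\phi_s=k^3+k^{-3}R\sin^2\phi$. It starts as $\frac43k^3s$, because $u_1\propto s^{3/4}$ near the origin. It never reaches $\frac32k^3s$, since its slope there would be at most $\frac{29}{20}k^3$. Hence

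$$
\delta=\lim_{s\to\infty}(\phi-k^3s)\le k^{-3}\int_0^\infty R\,\min\big(1,\tfrac94k^6s^2\big)\,ds .
$$

The bound on $Rs^2$ makes this at most $3/5$. By (10), it is also at most $8rk^2\Omega^{-2}\int_0^\infty t^{-7/2}\min(1,t^3/4)\,dt$, and the last integral equals $\frac35\,4^{1/6}$. The angles $\phi$ and $\vartheta$ agree at the zeros of $u_1$. So, by (12), the function $\nu=\vartheta-k^3s$ satisfies

$$
0\le d\nu\le\frac{R\,ds}{k^3},\qquad \nu\le\delta\le\min\Big(\frac35,\ \frac{6.1\,rk^2}{\Omega^2}\Big). \tag{13}
$$

*Dependence on $\Omega$.* With $z=k\eta$ and $\kappa=4k\sqrt r/\Omega$, the reference potential is

$$
U=\frac{\bar V}{k^2}=\frac{2}{z(z+\kappa)}=\int_0^\infty e^{-zp}\,\gamma(p)\,dp,\qquad \gamma(p)=\frac{2(1-e^{-\kappa p})}{\kappa}.
$$

Quadratic forms in the solutions of (1) obey $M_{zzz}+4(1-U)M_z-2U_zM=0$, and $M=\bar ym^2/k^2$ is the only solution that tends to 1. In the spirit of Hartman's work on completely monotone amplitudes [20], we seek it as $M=1+\int_0^\infty e^{-zp}g(p)\,dp$. This requires

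$$
(p^3+4p)\,g(p)=2p\,\gamma(p)+2\int_0^p(p+q)\,\gamma(p-q)\,g(q)\,dq. \tag{14}
$$

The kernel is positive, $\gamma\le2p$, and $g=p$ solves the equation when $\gamma=2p$. Iteration from $g=0$ therefore converges monotonically to a solution with $0\le g\le p$, which gives $m$ as a convergent series.

The value $M(0)$ is finite, because all solutions of (1) are bounded at the origin when $r>0$. Imposing $\mu'(0)=\sqrt r$ on (11) yields

$$
\tfrac{9}{16}\,\Omega^2\mathcal T^2=rk^2\Big[1+\int_0^\infty g(p)\,dp\Big]. \tag{15}
$$

Now $\gamma$ decreases strictly with $\kappa$, and so does $g$ by (14). Thus $\Omega\mathcal T$ increases strictly with $\Omega$ at every fixed $k$ and $r$.

## III. PGW evolution through the dark-energy era

### A. Expansion rate of the IBEG model

The IBEG Hubble factor [14, 15], with radiation added, has the form (2) with $\Omega=\Omega_{b0}+\Omega_{m0}$ and

$$
f=Ca^{-6\alpha}-Ba^{-5\alpha},\qquad \alpha=1-x,\qquad C=\frac{\Omega_{i0}}{1-2x},\qquad B=\frac{2\Omega_{c0}}{5x-2}=C-\Omega_e. \tag{16}
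$$

The parameter $x$ fixes the energy exchange rate. The parameters $\Omega_{b0}$, $\Omega_{i0}<0$ and $\Omega_{c0}$ describe the baryons, the self-interaction and the kinetic energy of the gas. The rest-mass parameter $\Omega_{G0}$ cancels from $H$.

The positivity conditions of the model are $\Omega_{c0}\ge0$ and $\Omega_{m0}-\frac52xB+2xC\ge0$ [15]. We impose them, in terms of $C$, on the region

$$
0.94\le x\le1,\qquad 0.3\le\Omega\le0.8,\qquad r\le10^{-4},\qquad \Omega_e\le C\le5\Omega_e+\frac{2\Omega_{m0}}{x}. \tag{17}
$$

It extends about three standard deviations around the fitted values $x=0.97\pm0.01$ and $\Omega_{m0}=0.52\pm0.08$ [14]. Its boundary $B=0$ describes DE with constant equation of state $-1\le w\le-0.88$.

Let $\beta=-f_1$ and $f_j=(-1)^j\sigma_j\beta$. We take $\alpha>0$, since the final inequalities are immediate for $\alpha=0$. From (16), $f>0$ on $(0,1]$ and

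$$
\frac\beta f=\alpha\Big(5+\frac{C}{C-Ba^\alpha}\Big),\qquad
\frac{\sigma_{j+1}}{\sigma_j}=\alpha\Big(5+\frac{6^jC}{6^jC-5^jBa^\alpha}\Big),\qquad \sigma_1=1 .
$$

In the region (17), $C\le4.14$ and $C/\Omega_e\le13.6$. It follows that

$$
0\le\beta\le\tfrac98f,\qquad \beta_0=\alpha(5\Omega_e+C)\le7.64\,\alpha,\qquad 6\alpha\le\frac{\sigma_{j+1}}{\sigma_j}\le11\alpha<\tfrac23. \tag{18}
$$

Thus $f$ decreases while $a^2f$ increases. Since $v_a=a(2f+\frac32f_1+\frac14f_2)$ and $v_{aa}=2f+\frac72f_1+\frac74f_2+\frac14f_3$, we also have

$$
0\le v\le a^2f\le\Omega_e\le0.7,\qquad 0\le v_a\le2af,\qquad |v_{aa}|\le2f. \tag{19}
$$

Next we show that $W$ is monotone. Differentiating (8),

$$
\begin{aligned}
aW_a=&-\frac{\Omega a\beta}{4}\,(27-42\sigma_2+17\sigma_3-2\sigma_4)\\
&-a^4\beta\Big[f\big(36-27\sigma_2+\tfrac{13}{2}\sigma_3-\tfrac12\sigma_4\big)-\beta\big(12-7\sigma_2+\tfrac34\sigma_3+\tfrac14\sigma_2^2\big)\Big].
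\end{aligned}
$$

By (18), $\sigma_3\ge\frac6{11}\sigma_2^2$. The first parenthesis is then at least $27-42\sigma_2+8\sigma_2^2$, which is positive for $\sigma_2\le\frac23$. The square bracket is at least $18f-12\beta>0$. So $W$ decreases from $W(0)=0$, and (8) gives

$$
|W|\le\beta a\big(\tfrac{27}{4}\Omega+9a^3f\big)\le\tfrac{81}{8}\,af,\qquad |W_0|\le\beta_0\big(\tfrac{27}{4}\Omega+9\Omega_e\big)\le64\,\alpha. \tag{20}
$$

### B. Analytic PGW amplitude

In this subsection $f$ is any function allowed in Section II. Let $a_*=\Omega/4k^2$, which is where $k\eta=1$ in a dust universe, and define

$$
\hat D(a)=D(\max(a,a_*)),\qquad D_*=D(a_*).
$$

We assume that $a_*\le1$ and that $y$ and $\hat D$ are positive on $(0,1]$.

We compare the real and reference universes at equal $s$, so that $b$ is fixed by $\bar s(b)=s(a)$. Substituting $u=m(s)\chi(\vartheta)$ in (5) gives, exactly,

$$
\chi_{\vartheta\vartheta}+(\omega^2+\xi)\chi=0,\qquad \omega=\sqrt{\hat D}/k^3, \tag{21}
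$$

$$
k^6\xi=m^4(D-\hat D)-(1-m^4)(\hat D-k^6)+rm^4\,[P(a)-\bar P(b)].
$$

The function $\xi$ is integrable in $\vartheta$ at the origin. Indeed, $D=O(1+a^{-n})$ and $ds=O(\sqrt a\,da)$. Also $ds/d\bar s=1+O(a^{3-n})$, so $b/a=1+O(a^{3-n})$ and $P(a)-\bar P(b)=O(a^{-1-n})$. This last term occurs only for $r>0$, when $ds=O(a\,da)$.

Hence $\chi$ is continuously differentiable up to $\vartheta=0$. As $a\to0$, the ratio of $u$ to the reference mode (11) tends to 1. Therefore $\chi(0)=0$ and $\chi_\vartheta(0)=3\Omega\mathcal T/4k^3$.

The complex amplitude $Z=\omega^{-1/2}\chi_\vartheta+i\omega^{1/2}\chi$ never vanishes, and (21) gives

$$
Z_\vartheta=i\omega Z-\frac{\omega_\vartheta}{2\omega}Z^{*}-\frac\xi\omega\,{\rm Im}\,Z,
\qquad\text{so}\qquad
\big|(\ln Z)_\vartheta-i\omega\big|\le\frac{|\omega_\vartheta|}{2\omega}+\frac{|\xi|}{\omega}.
$$

We integrate from $\vartheta=0$, using $m\le1$ and $(1-m^4)\,d\vartheta\le2\,d\nu$, and return to $h=\sqrt y\,m\chi/a$. This proves our main result: for all $0<a\le1$,

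$$
\boxed{\;h=\mathcal A\,{\rm Im}\,e^{i\Theta+\zeta},\qquad
\mathcal A=\frac{3\Omega\,\mathcal T}{4a}\,\frac{m\sqrt y}{(D_*\hat D)^{1/4}},\qquad
\Theta=\int_0^a\frac{\sqrt{\hat D}\,da}{m^2y\sqrt F}\;} \tag{22}
$$

where the complex error obeys $|\zeta|\le\varepsilon=\varepsilon_d+\varepsilon_r$, with

$$
\varepsilon_d=\frac14\int_{a_*}^1\frac{|dD|}{D}+\frac1{\sqrt{D_*}}\int_{a\le a_*}|D-D_*|\,ds, \tag{23}
$$

$$
\varepsilon_r=r\int_{a\le1}\frac{|P(a)-\bar P(b)|}{\sqrt{\hat D}}\,ds+\int_{a\le1}G\,d\nu,\qquad G=\frac{2|\hat D-k^6|}{k^3\sqrt{\hat D}}. \tag{24}
$$

The bound controls both the amplitude and the accumulated phase. In particular,

$$
|h-\mathcal A\sin\Theta|\le(e^\varepsilon-1)\,\mathcal A. \tag{25}
$$

The real part of $Z$ gives the derivative, with the same $\zeta$:

$$
h'=\mathcal A\,{\rm Im}\big[(i\Theta'-\Gamma)\,e^{i\Theta+\zeta}\big],\qquad \Gamma=\frac{a'}a-\frac{y'}{2y}-\frac{m'}m. \tag{26}
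$$

The functions $\mathcal T$ and $m(s)$ do not depend on $f$. The DE model thus enters only through algebraic expressions and the two quadratures $s$ and $\Theta$. For $r=0$ and constant $f$, the error vanishes and (22) is the solution of [10].

The term $\varepsilon_d$ has a simple model-independent bound. Suppose that

$$
f\ge0,\qquad 0\le v\le k^2/5,\qquad \hat D\ge0.9\,k^6. \tag{27}
$$

For $a\ge a_*$ we have $y\le2.2k^2$. By (7), the first term of (23) is then at most $0.16\,k^{-4}\int_{a_*}^1|dW|$.

For $a\le a_*$ we have $y\le2.2\,\Omega/4a$. Together with $s\le\bar s(a)$ and (10), this gives $sy\le2.2/3k$. Exchanging the order of integration,

$$
\int_{a\le a_*}|D-D_*|\,ds\le\int_0^{a_*}s\,|dD|=\frac14\int_0^{a_*}sy\,|dW| .
$$

The second term of (23) is therefore at most $0.2\,k^{-4}\int_0^{a_*}|dW|$. Adding the two,

$$
\boxed{\;\varepsilon_d\le\frac1{5k^4}\int_0^1|dW|\;} \tag{28}
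$$

The integral does not depend on $k$.

### C. Size of the error in the IBEG model

We now take $k\ge2$, the lowest wave number whose amplitude is plotted in [15], and parameters in the region (17).

From (19), $0<V_0\le1.55$ and $|V_a(1)|\le2.8$, so $|S_0|\le0.49$. From (20), $|W_0|\le3.84$. By (7), $D$ decreases, and $D_*\le D_0+0.55k^2|W_0|$. Therefore

$$
-0.96\,(k^2+0.775)-0.49\le\hat D-k^6\le0.3\,k^2|W_0|+0.49,
$$

which implies

$$
|\hat D-k^6|\le1.3\,k^2. \tag{29}
$$

Conditions (27) hold, and $\varepsilon_d\le|W_0|/5k^4$.

To bound $\varepsilon_r$, let $I=\int_0^1f\,da/\sqrt{\Omega a}$ and $f_*=f(a_*)$. At equal arguments,

$$
P-\bar P=\frac12yv_{aa}+\frac{\Omega v}{4a^3}+\frac{\Omega v_a}{8a^2}-\frac14v_a^2 .
$$

By (19) its modulus is at most $3yf$, so $\int|P(a)-\bar P(a)|\,ds\le3I$.

Next,

$$
0\le1-\frac{ds}{d\bar s}\le\frac v{\bar y}+\frac{a^4f}{2\bar F}\le\frac{9a^3f}{2\Omega}.
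$$

Thus $b\le a$ and $\bar P(b)\ge\bar P(a)$. Changing variable to $b$ in the first term and using (10), we find

$$
\int_{a\le1}[\bar P(b)-\bar P(a)]\,ds\le\int_{a\le1}\bar P(a)\,(d\bar s-ds)\le\tfrac98I. \tag{30}
$$

To justify this step, cut the integrals off at $a=a_c$. The upper endpoint contributes with negative sign, and the lower one contributes $O(a_c^{1-6\alpha})\to0$ for $r>0$.

It remains to bound $G$. With $X=\Omega/a$ and $Y=a^2f$, eq. (6) reads

$$
16S=2\big(\tfrac12X+2v\big)^3-(X+Y)\big(\tfrac12X-2av_a\big)^2 .
$$

The $X^3$ terms cancel, and (19) gives $16|S|\le7X^2Y+16XY^2+16Y^3$. Since $X+Y\le\min(1/a,4y)$, we obtain $|S|\le4afy$. With (20), this yields $|D-k^6|\le7afy$.

Using also (29) and $\hat D^{-1/2}\le1.06/k^3$, we get $G\le0.18$ everywhere and $G\le33af/k^4$ for $a\ge a_*$. Below $a_*$, $G$ is constant. Eqs. (10), (13) and (30) now give

$$
\int_{a\le a_*}G\,d\nu\le\frac{33a_*f_*}{k^4}\,\delta\le\frac{51\,rf_*}{\Omega k^4},\qquad
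\int_{a_*\le a\le1}G\,d\nu\le\frac{44\,rf_*}{\Omega k^4}+0.18\cdot\frac98\,\frac{rI}{k^3}.
$$

The first term of (24) is at most $1.06\,(3+\frac98)\,rI/k^3$. Collecting everything,

$$
\varepsilon\le\frac{|W_0|}{5k^4}+\frac{5rI}{k^3}+\frac{100\,rf_*}{\Omega k^4},\qquad
I\le\frac{C}{(\frac12-6\alpha)\sqrt\Omega},\qquad f_*\le C\Big(\frac{4k^2}{\Omega}\Big)^{6\alpha}. \tag{31}
$$

With these bounds inserted, each term decreases with $k$.

The central parameters of [15] are $x=0.97$, $\Omega_{i0}=-1.10$ and $\Omega_{m0}=0.52$. With $\Omega_{b0}=0.045$, they give $\Omega=0.565$, $C<1.171$ and $|W_0|<0.78$. Eq. (31) then yields the following bounds, valid at all times up to the present. The range $k\ge2\pi$ consists of the wavelengths inside today's Hubble radius.

| Parameters | Wave numbers | Bound on $e^\varepsilon-1$ |
|---|---|---|
| Central | $k\ge2$ | $1.3\times10^{-2}$ |
| Central | $k\ge2\pi$ | $1.5\times10^{-4}$ |
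| Whole region (17) | $k\ge2\pi$ | $1.5\times10^{-3}$ |

We have used (16) for all $a$. In [15], the gas is switched on at the scale factor $a_{in}$ where its density vanishes, and the earlier dark sector is dust. This is the only way in which $\Omega_{G0}$ acts. It replaces $F$, for $a<a_{in}$, by $\tilde F=r+[\Omega+a_{in}^3f(a_{in})]a$.

To bound the effect, put $\Pi=h'/k$, so that

$$
h_a=\frac{k\Pi}{\sqrt F},\qquad \Pi_a=-\frac{kh}{\sqrt F}-\frac{2\Pi}a .
$$

This system does not increase $h^2+\Pi^2$, whose initial value is 1. Subtracting the systems for the two backgrounds gives, at all times,

$$
|\tilde h-h|\le k\int_0^{a_{in}}\big|F^{-1/2}-\tilde F^{-1/2}\big|\,da\le\frac{k\,f(a_{in})\,a_{in}^{7/2}}{\Omega^{3/2}}. \tag{32}
$$

For the central parameters and $\Omega_{G0}=0.5$, the gas density is still positive at $a=10^{-3}$. Hence $a_{in}<10^{-3}$, and the change in $h$ is below $1.5\times10^{-10}k$.

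## IV. Power spectrum

For a primordial spectrum $\mathcal P_T(k)$, the present strain spectrum is $\mathcal P_Th^2$. By (22), it oscillates under the envelope $\mathcal P_T\mathcal A_0^2$, up to a factor between $e^{-2\varepsilon}$ and $e^{2\varepsilon}$. We keep $k\ge2$ and the region (17).

The factor $m$ is close to 1 today. We have $ds/d\bar s\ge\sqrt\Omega/1.2$, and $\bar s(b)/\sqrt b$ is increasing, so $b\ge\Omega/1.44$ at $a=1$. Then $R\le rk^2/\Omega^2$, and (12) gives $|\ln m^2|\le r/\Omega^2k^4$.

Also $V_0=1-q_0$, where $q_0$ is the deceleration parameter. Eqs. (22) and (29) thus give

$$
\mathcal A_0^2=\frac{9\,\Omega^2\mathcal T^2}{16\,k^4}\Big(1+\frac{1-q_0}{2k^2}\Big)e^{\theta},\qquad |\theta|\le\frac{1.36}{k^4},\qquad 1-q_0=\frac\Omega2+2\Omega_e-\frac{\beta_0}2. \tag{33}
$$

The leading factor is the usual $\Lambda$CDM estimate. By (15), it increases strictly with $\Omega_{m0}$ at every wave number, which accounts for the trend seen in [15].

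The other parameters appear only in the corrections. For $x=1$ we have $\beta_0=0$ and $0\le D-k^6\le1/16$, so $|\theta|\le0.02/k^4$. Comparing with that model at the same $\Omega$ and $r$, and using (18), we obtain

$$
\left|\ln\frac{\mathcal A_0^2}{\mathcal A_0^2|_{x=1}}\right|\le\frac{1.91\,(1-x)}{k^2}+\frac{1.4}{k^4}. \tag{34}
$$

For $k\ge2\pi$ the change is less than 0.4%, whatever the values of $x$ and $\Omega_{i0}$ in (17).

The energy density per logarithmic frequency interval is $\Omega_{gw}=\mathcal P_Th'^2/12$ today [21]. By (26), its envelope is $\mathcal P_T\mathcal A_0^2(\Theta'^2+\Gamma^2)/12$, again up to $e^{\pm2\varepsilon}$. Eqs. (12) and (29) give $\Theta'^2=k^2-V_0+O(k^{-2})$ and $\Gamma=1+O(k^{-2})$ at $a=1$. Consequently,

$$
\Omega_{gw}^{\rm env}=\frac{3\,\Omega^2\mathcal T^2\,\mathcal P_T}{64\,k^2}\Big[1+\frac{1+q_0}{2k^2}+O(k^{-4})\Big]. \tag{35}
$$

At fixed $\Omega$ and $r$, the whole DE history enters both envelopes, through relative order $k^{-2}$, by the single number $q_0$.

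The oscillations are more sensitive. Eqs. (13) and (29) show that $\Theta=k^3s+O(1)$ at large $k$. Moreover,

$$
0\le k\eta_0-k^3s=k\int_0^{\eta_0}\Big(1-\frac{k^2}y\Big)d\eta\le\frac\pi2+O(k^{-1}),
$$

by $F\ge\Omega a$ and (19). So $\Theta_0=k\eta_0+O(1)$.

For $x<1$ we have $f>\Omega_e$ at all $a<1$, and the conformal age $\eta_0=\int_0^1da/\sqrt F$ is strictly smaller than for $x=1$. The phase difference between the two models therefore grows linearly with $k$, and their peaks and troughs eventually change places. The insensitivity reported in [15] holds for the envelope, but not for the spectrum at each fixed wave number. Such phase effects are seen numerically for other DE models in [12].

## V. Conclusions

In the time variable $s=\int d\eta/(k^2+a''/2a)$, a PGW in a universe of matter and DE becomes an oscillator of nearly constant frequency, even at horizon crossing. This leads to the mode function (22), which also includes radiation and whose error is bounded by (23) and (24). It extends the exact solution for a cosmological constant to dynamical and coupled dark sectors, where the DE part of the error obeys (28).

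For the IBEG model, the error is below 0.15% over the region (17) at all wavelengths inside the Hubble radius. The leading factor of the spectrum increases strictly with $\Omega_{m0}$. The exchange rate and the self-interaction change the envelope by less than 0.4% at those wavelengths, although they displace its oscillations.

The result has limits. The numerical constants are established only for $k\ge2H_0$ in the region (17), and we do not claim that they are optimal. Neutrino damping and changes in the number of relativistic species are not included. Couplings that alter the early $a^{-3}$ scaling of matter fall outside our hypothesis on $f$.
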